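\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf\large Quark model bounds on the charmonium content of $X(3915)$\\
from its strong decays}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip
The decays of $X(3915)$ are analyzed for a whole class of quark model
descriptions, in which the confining force may be screened in any way and the
$c\overline{c}$ pair may couple with any strength to other channels at large
distances. We derive a closed form inequality that bounds the probability of
finding a $c\overline{c}$ pair joined by an unbroken string in terms of the two
photon width. With no assumption on the production mechanism, the
$\omega J/\psi$ data give $\Gamma_{\gamma\gamma}<0.65$ keV at 95\% confidence
level. At leading nonrelativistic order this limits the probability to between
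29\% and 37\% for four standard parameter sets. The limit falls to about 15\%
if no important decay mode has been overlooked. The observed $D\overline{D}$
decay requires $\Gamma_{\gamma\gamma}\geq83\pm21$ eV, in mild tension with the
Generalized Screened Potential description.

\section{Introduction}\label{SI}

The Review of Particle Physics \cite{PDG24} lists $X(3915)$ as a $0^{++}$
state, $\chi_{c0}(3915)$, with $M_X=3922.1\pm1.8$ MeV and
$\Gamma_X\simeq20$ MeV. Its identification with $\chi_{c0}(2p)$ was questioned
in \cite{Guo12,Ols15} and is still debated (see the reviews
\cite{Bai26,Dai26}). An unquenched calculation supports it \cite{Dua20}, and a
diabatic one gives a $c\overline{c}$ probability of about 60\% \cite{Bru20}.
Another coupled channel model gives less than 45\% \cite{Ort18}, and a recent
diabatic spectrum does not contain the state \cite{Zha26}. A
$D_s\overline{D}_s$ bound state has also been proposed \cite{Li15}. Lattice
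studies disagree on the scalar spectrum in this region \cite{Pre21,Wil24}.

The closest antecedents of this work are due to Olsen \cite{Ols15} and
Gonz\'alez \cite{Gon16}. They showed that, for a pure $\chi_{c0}(2p)$, the
$\omega J/\psi$ signals in two photon fusion and in $B$ decay are incompatible,
provided that $B$ mesons produce the $2p$ state no more often than the $1p$
one. Gonz\'alez also found that the Generalized Screened Potential Model (GSPM)
could accommodate both signals after fitting a color octet parameter, with
$\Gamma_{\gamma\gamma}=46\pm8$ eV and $\mathcal{B}(X\to\omega J/\psi)>0.83$.
These arguments rely on a production hypothesis and test pure
$c\overline{c}$ states. They leave open whether screening or channel coupling
could rescue a mainly conventional state.

In this article we remove the production hypothesis and treat a whole class of
descriptions at once. Our main result is the inequality (\ref{main}), which
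holds for any screening of the confining force and any coupled channel dynamics
at large distances. Its extension (\ref{mainmix}) allows for mixing at shorter
distances. Together with data, it bounds the conventional content of $X(3915)$.
As far as we know, this content has previously been estimated only within
particular models.

Section \ref{SII} defines the class of descriptions, and Section \ref{SIII}
contains the derivation of the inequality. The $D\overline{D}$ and
$\omega J/\psi$ decays are analyzed in Sections \ref{SIV} and \ref{SV}. Section
\ref{SVI} collects the results and their limitations.

\section{A class of $X(3915)$ quark model descriptions}\label{SII}

We consider spin independent potentials
\begin{equation}
V(r)=V_0-\frac{\zeta}{r}+V_{conf}(r),\qquad V_{conf}(0)=0,\qquad
0\leq V_{conf}'(r)\leq\sigma \label{pot}
\end{equation}
with $\zeta>0$. The Cornell potential has $V_{conf}=\sigma r$. The screening is
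otherwise arbitrary.

We measure lengths in units of $(\hbar^2/m_c\sigma)^{1/3}$ and energies in
units of $(\hbar^2\sigma^2/m_c)^{1/3}$. In these units $\zeta$, $V_{conf}$ and
$M_X-2m_c-V_0$ will be called $z$, $W$ and $\varepsilon$. Thus
$0\leq W'\leq1$ and $W\leq r$. The reduced radial wave function $u=rR_X$ of the
$p$ wave $c\overline{c}$ component of $X(3915)$ obeys
\begin{equation}
u''+Qu=S,\qquad Q\equiv\varepsilon+\frac{z}{r}-W(r)-\frac{2}{r^2}
\label{radial}
\end{equation}
The source $S(r)$ contains the coupling to all other components, such as
meson-meson or tetraquark ones. We shall not need their equations, so their
number and mutual interactions are free. As usual for a narrow resonance, we
work at the real energy $M_X$ and normalize the state, with all its components,
to one.

Let $L$ be a distance below which the mixing is absent or under control. We
define the \emph{string fraction}
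\begin{equation}
f\equiv\int_0^L W'(r)\,|u(r)|^2\,dr \label{fdef}
\end{equation}
If the potential has the Cornell form up to $L$, then $f$ is the probability of
finding a $c\overline{c}$ pair at $r<L$. Lattice results indicate string
breaking near $1.2$ fm \cite{Bal05}, which is the natural value for $L$. In a
single channel model we take $L=\infty$, and $f$ is the mean confining force in
units of $\sigma$. A Cornell state has $f=1$.

We keep two hypotheses of \cite{Gon16}. First, $\chi_{c0}(1p)$, which lies far
below threshold, is the lowest $p$ wave state of $V$ without mixing. Second,
the two photon decay proceeds through $c\overline{c}$ annihilation
\cite{Kwo88}, so that
\begin{equation}
\frac{\Gamma_{\gamma\gamma}}{\Gamma_{\gamma\gamma}(\chi_{c0}(1p))}
=\kappa\rho,\qquad
\rho\equiv\frac{|R_X'(0)|^2}{|R_{1p}'(0)|^2} \label{ratio}
\end{equation}
where $\Gamma_{\gamma\gamma}\equiv\Gamma(X\to\gamma\gamma)$. At leading
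nonrelativistic order $\kappa=1$, the value used in \cite{Gon16}. Replacing
$2m_c$ by the meson mass in the width formula gives
$\kappa=(M_{\chi_{c0}}/M_X)^4=0.57$, which we use to illustrate the effect of
higher orders.

The GSPM does not belong to this class. Its potential depends on the energy
region, and for $X(3915)$ it is flat below $1.31$ fm. We test it separately in
Section \ref{SIV}.

\section{Bounds on the wave functions at the origin}\label{SIII}

We shall bound $|R_X'(0)|$ from below and $|R_{1p}'(0)|$ from above. The tools
are classical: hypervirial relations, which generalize the Fermi--Schwinger
formula for the wave function at the origin \cite{Qui79}, and Wronskian
comparisons of the kind used by Grosse and Martin \cite{Gro97}. The step we add
is a choice of weight that turns the $p$ wave relation into an inequality on a
finite interval, so that nothing has to be known beyond $L$.

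For a real weight $A(r)$ define
\begin{equation}
F\equiv A|u'|^2-A'\,\mathrm{Re}(u^*u')+\left(AQ+\tfrac12A''\right)|u|^2
\label{F}
\end{equation}
On differentiating and using (\ref{radial}), the terms in $|u'|^2$ and
$\mathrm{Re}(u^*u')$ cancel, leaving
\begin{equation}
F'=-D|u|^2+\mathrm{Re}\left[(2Au'-A'u)^*S\right],\qquad
D\equiv-2A'Q-AQ'-\tfrac12A''' \label{Fprime}
\end{equation}
Near the origin $u\simeq R'(0)r^2$. If $A\simeq r^{-2}$ there, the three terms
of (\ref{F}) give
\begin{equation}
F(0)=(4+4+1)\,|R'(0)|^2=9|R'(0)|^2 \label{F0}
\end{equation}

\bigskip

We begin with $X(3915)$. For $A=\beta+r^{-2}$, with $\beta$ a constant, the
$r^{-5}$ terms in $D$ cancel and
\begin{equation}
D=\beta W'+\frac{W'}{r^2}-\frac{4W}{r^3}+\frac{\beta z}{r^2}
-\frac{4(\beta-\varepsilon)}{r^3}+\frac{5z}{r^4} \label{D}
\end{equation}
Since $W'\geq0$ and $W\leq r$,
\begin{equation}
D-\beta W'\geq\frac{1}{r^2}\left[\beta z-4-\frac{4(\beta-\varepsilon)}{r}
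+\frac{5z}{r^2}\right]
\end{equation}
The bracket is a perfect square when
$4(\beta-\varepsilon)^2=5z(\beta z-4)$. We therefore choose
\begin{equation}
\beta=\varepsilon+\frac18\left[5z^2+\sqrt{25z^4+80z(\varepsilon z-4)}\right]
\label{beta}
\end{equation}
which is real and positive if $\varepsilon z\geq4$, as happens for all the
parameters used below. Then $D\geq\beta W'$ for all $r$ and for any screening.
Hence the function
\begin{equation}
\Phi(r)\equiv F(r)+\beta\int_0^rW'|u|^2dr'
\end{equation}
satisfies
\begin{equation}
\Phi(0)=9|R_X'(0)|^2,\qquad \Phi'\leq|2Au'-A'u|\,|S| \label{Phi}
\end{equation}

To control the sign of $F$ we complete the square in (\ref{F}):
\begin{equation}
F=\frac{|2Au'-A'u|^2}{4A}+\left(AQ+\frac{3}{r^4}-\frac{1}{r^6A}\right)|u|^2
\end{equation}
As $A>r^{-2}$, the last parenthesis is positive wherever $Q\geq0$. In the
classically allowed region we thus have $\Phi\geq F\geq0$ and
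$|2Au'-A'u|\leq2\sqrt{A\Phi}$.

Suppose now that $S=0$ for $r<r_0$ and that $Q\geq0$ on $[r_0,L]$, the case
$r_0=L$ being included. From (\ref{Phi}) we get
$\Phi(r_0)\leq9|R_X'(0)|^2$, and $\Phi'\leq2\sqrt{A\Phi}\,|S|$ on $[r_0,L]$.
The latter gives $(\sqrt{\Phi+\delta})'\leq\sqrt{A}\,|S|$ for any $\delta>0$.
Integrating, letting $\delta\to0$ and using $\Phi(L)\geq\beta f$, we obtain
\begin{equation}
\sqrt{\beta f}\leq3|R_X'(0)|+\int_{r_0}^L\sqrt{A}\,|S|\,dr \label{lower}
\end{equation}
For a single channel bound state $S=0$ everywhere and $F(\infty)=0$. Then
(\ref{lower}) with $L=\infty$ follows directly from (\ref{Phi}).

\bigskip

We turn to the $1p$ state, and show first that screening cannot increase
$|R_{1p}'(0)|$. Let $u_1$ and $v$ be the positive normalized lowest $p$ wave
states for $W$ and for the Cornell potential. Their Wronskian
$w=vu_1'-v'u_1$ vanishes at $0$ and $\infty$, and
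\begin{equation}
w'=(W-r+\text{const})\,u_1v
\end{equation}
The parenthesis is nonincreasing, so $w$ first rises and then falls. Thus
$w\geq0$ and $u_1/v$ is nondecreasing. Both functions being normalized,
$u_1/v\leq1$ at the origin. It is therefore enough to bound the Cornell value,
$c\equiv\lim_{r\to0}v/r^2$.

Let $\varepsilon_1$ be the energy of $v$, let $\langle\cdot\rangle$ denote
averages in $v$, and put $x\equiv\langle r^{-2}\rangle$. We integrate
(\ref{Fprime}) over $(0,\infty)$ with $W=r$ and $S=0$. The weight $A=1$, for
which $F(0)=0$, gives
\begin{equation}
4\langle r^{-3}\rangle=1+zx \label{hv1}
\end{equation}
The weight $A=1/r$ has
$D=-r^{-1}+2\varepsilon_1r^{-2}+3zr^{-3}-5r^{-4}$. Combining this with
(\ref{D}), the $r^{-3}$ and $r^{-4}$ terms cancel for
$A=r^{-2}+z/r+\varepsilon_1+3z^2/4$, and (\ref{F0}) gives
\begin{equation}
9c^2=\varepsilon_1+\tfrac34z^2
+3\left(\varepsilon_1z+\tfrac14z^3-1\right)x-z\langle r^{-1}\rangle
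\label{hv2}
\end{equation}
It remains to bound $\langle r^{-1}\rangle$, $\varepsilon_1$ and $x$.

The Schwarz inequality and (\ref{hv1}) give
\begin{equation}
\langle r^{-1}\rangle\geq\frac{x^2}{\langle r^{-3}\rangle}=\frac{4x^2}{1+zx}
\label{schwarz}
\end{equation}
For the energy we use the normalized trial function
$h\propto r^2e^{-b^2r^2/2}$, whose mean energy is
$\frac52b^2+\frac{8}{3\sqrt{\pi}\,b}-\frac{4zb}{3\sqrt{\pi}}$. With $b=3/4$,
\begin{equation}
\varepsilon_1\leq\overline{\varepsilon}\equiv
\frac{45}{32}+\frac{32}{9\sqrt{\pi}}-\frac{z}{\sqrt{\pi}} \label{ebar}
\end{equation}

To bound $x$ we choose $b$ instead so that $\int r^{-2}h^2dr=2b^2/3$ equals
$x$. Since $h''=(2r^{-2}+b^4r^2-5b^2)h$,
\begin{equation}
(hv'-h'v)'=\left(r-\frac{z}{r}-b^4r^2+5b^2-\varepsilon_1\right)hv
\end{equation}
The parenthesis is concave and tends to $-\infty$ at both ends, where the
Wronskian vanishes. Its signs must then be $(-,+,-)$, so the Wronskian is first
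negative and then positive. Hence $v/h$ first decreases and then increases, and
$v^2-h^2$ changes sign at most twice. Being orthogonal to $1$ and $r^{-2}$, it
changes sign exactly twice, with signs $(+,-,+)$.

Let $\ell=\ell_0+\ell_1r^{-2}$ coincide with $r^{-3}$ at the two crossing
points. As $r^{-3}$ is a convex function of $r^{-2}$, the difference
$r^{-3}-\ell$ also has signs $(+,-,+)$. Therefore
$\int(r^{-3}-\ell)(v^2-h^2)dr\geq0$, that is,
\begin{equation}
\langle r^{-3}\rangle\geq\int r^{-3}h^2dr=\frac{4b^3}{3\sqrt{\pi}}
=\sqrt{\frac{6}{\pi}}\;x^{3/2}
\end{equation}
By (\ref{hv1}) this implies $x\leq x_0$, where $x_0$ is the only positive root
of
\begin{equation}
4\sqrt{6/\pi}\;x_0^{3/2}=1+zx_0 \label{x0}
\end{equation}

We insert (\ref{schwarz}) and (\ref{ebar}) in (\ref{hv2}), which increases with
$\varepsilon_1$, and call $K\equiv3(\overline{\varepsilon}z+z^3/4-1)$. The
derivative of $4zx^2/(1+zx)$ is smaller than $4$, so the result increases with
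$x$ if $K\geq4$. This also holds for all the parameters below. Then
\begin{equation}
9|R_{1p}'(0)|^2\leq N\equiv\overline{\varepsilon}+\tfrac34z^2+Kx_0
-\frac{4zx_0^2}{1+zx_0} \label{upper}
\end{equation}

\bigskip

Equations (\ref{lower}) and (\ref{upper}) give our main result. For any single
channel bound state, and for any coupled channel state with no mixing below a
classically allowed distance $L$,
\begin{equation}
\boxed{\;f\leq C\rho=\frac{C}{\kappa}\,
\frac{\Gamma_{\gamma\gamma}}{\Gamma_{\gamma\gamma}(\chi_{c0}(1p))},
\qquad C\equiv\frac{N}{\beta}\;} \label{main}
\end{equation}
The constant $C$ depends only on $z$ and $\varepsilon$. It does not depend on
the screening or on the dynamics beyond $L$.

If there is mixing on $[r_0,L]$, write $S=\sum_ig_i(r)u_i(r)$, where the $u_i$
are now the other components, and put $g^2=\sum_i|g_i|^2$. These components
carry a probability of at most $1-f$. The Schwarz inequality applied to
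(\ref{lower}) then gives
\begin{equation}
\sqrt{f}\leq\sqrt{C\rho}+\eta\sqrt{1-f},\qquad
\eta^2\equiv\int_{r_0}^L\left(1+\frac{1}{\beta r^2}\right)g^2\,dr
\label{mainmix}
\end{equation}

Table \ref{tab1} lists these quantities for the spin independent parameters of
four published models. Although $m_c$, $\sigma$ and $\zeta$ vary widely, $C$
stays close to one. In all four cases $Q\geq0$ from $0.2$ fm up to the quoted
$L_{max}$, for any screening.

\begin{table}[tb]
\centering
\begin{tabular}{lcccc}
 & I \cite{Gon16} & II \cite{Bru20} & III \cite{Li09} & IV \cite{Zha26}\\
\hline
$m_c$ (MeV) & 1348.6 & 1840 & 1404.5 & 1483\\
$\sigma$ (MeV/fm) & 850 & 925.6 & 1064.2 & 722.2\\
$\zeta$ (MeV fm) & 100 & 102.6 & 131.7 & 143.7\\
$V_0$ (MeV) & 0 & $-855$ & 0 & 0\\
\hline
$z$ & 1.122 & 1.376 & 1.409 & 1.813\\
$\varepsilon$ & 4.450 & 4.176 & 3.528 & 3.996\\
$L_{max}$ (fm) & 1.48 & 1.24 & 1.11 & 1.42\\
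$\beta$ & 6.65 & 7.45 & 6.56 & 9.45\\
$\overline{\varepsilon}$ & 2.779 & 2.636 & 2.618 & 2.389\\
$K$ & 7.41 & 9.84 & 10.16 & 14.46\\
$x_0$ & 0.413 & 0.439 & 0.442 & 0.489\\
$N$ & 6.27 & 7.72 & 7.92 & 11.01\\
\hline
$C$ & 0.95 & 1.04 & 1.21 & 1.17
\end{tabular}
\caption{Values of (\ref{beta}), (\ref{ebar}), (\ref{x0}), (\ref{upper}) and
(\ref{main}) for $M_X=3922.1$ MeV. The entries $\beta$ and $L_{max}$ are
rounded down, and $x_0$, $N$ and $C$ are rounded up.}
\label{tab1}
\end{table}

The numerical solutions of \cite{Gon16} provide a check. For set I at the
Cornell $2p$ mass, $3910.9$ MeV, (\ref{lower}) gives
$|R_{2p}'(0)|^2\geq205$ fm$^{-5}$, to be compared with the quoted $272$.
Equation (\ref{upper}) gives $|R_{1p}'(0)|^2\leq196$ fm$^{-5}$, to be compared
with $272/1.4\simeq194$. For this state, covering the whole class costs only a
factor of about $1.3$.

\section{The $X(3915)\to D\overline{D}$ decay}\label{SIV}

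For a final state $i$ we write
$p_i\equiv\mathcal{B}(B^+\to K^+X)\,\mathcal{B}(X\to i)$, and we put
$\mathcal{B}_\omega\equiv\mathcal{B}(X\to\omega J/\psi)$. The $\omega J/\psi$
data are \cite{PDG24,BaB10}
\begin{equation}
\Pi\equiv\Gamma_{\gamma\gamma}\mathcal{B}_\omega=54\pm9\text{ eV},\qquad
p_\omega=\left(3.0^{+0.9}_{-0.7}\right)\times10^{-5} \label{data}
\end{equation}

In \cite{Gon16} the absence of a $D\overline{D}$ signal was attributed to a
nearby zero of the amplitude. LHCb has since found a scalar with matching mass
and width in $B^+\to D^+D^-K^+$, with a fit fraction of $(3.7\pm0.9)\%$
\cite{LHCb20}. Following \cite{PDG24} we identify it with $X(3915)$. Using
$\mathcal{B}(B^+\to D^+D^-K^+)=(2.2\pm0.7)\times10^{-4}$ \cite{PDG24}, and
isospin for $D^0\overline{D}^0$,
\begin{equation}
p_{D\overline{D}}=(1.6\pm0.7)\times10^{-5},\qquad
\frac{\Gamma(X\to D\overline{D})}{\Gamma(X\to\omega J/\psi)}
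=\frac{p_{D\overline{D}}}{p_\omega}=0.54\pm0.28 \label{DD}
\end{equation}
The two branching fractions add up to at most one, so
\begin{equation}
\mathcal{B}_\omega\leq0.65\pm0.12,\qquad
\Gamma_{\gamma\gamma}\geq83\pm21\text{ eV} \label{floor}
\end{equation}
If the $D_s^+D_s^-$ threshold peak is the tail of the same state, then
$p_{D^+D^-}/p_{D_s\overline{D}_s}=0.29\pm0.16$ \cite{LHCb23}. This gives
$p_{D_s\overline{D}_s}/p_\omega\simeq0.93$ and moves the central values in
(\ref{floor}) to $0.40$ and $133$ eV.

The GSPM values $\Gamma_{\gamma\gamma}=46\pm8$ eV and
$\mathcal{B}_\omega>0.83$ lie outside (\ref{floor}). The production rate
cancels in (\ref{DD}), so the color octet parameter of \cite{Gon16} cannot
remove the discrepancy. With present errors it amounts to $1.6$ standard
deviations in $\Gamma_{\gamma\gamma}$. The GSPM is thus disfavored but not
excluded.

\section{The $X(3915)\to\omega J/\psi$ decay}\label{SV}

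The production hypothesis of \cite{Ols15,Gon16} can be replaced by a
measurement, as has been done for $X(3872)$ \cite{Li19}. From the kaon recoil
spectrum, without reconstructing the decay of $X$, Belle obtained \cite{Bel18}
\begin{equation}
\mathcal{B}(B^+\to K^+X)=(0.4\pm1.6)\times10^{-4} \label{incl}
\end{equation}
By (\ref{data}), a given $\Gamma_{\gamma\gamma}$ implies for this quantity the
value
\begin{equation}
y=\frac{p_\omega}{\Pi}\,\Gamma_{\gamma\gamma}
=\frac{\Gamma_{\gamma\gamma}}{1.8\text{ MeV}}
\end{equation}
For instance, the Cornell width of \cite{Gon16}, $3.3$ keV, would need
$y=18\times10^{-4}$.

We assign to $y$ a relative error of 30\%. This covers, in quadrature, the
downward error of $p_\omega$ (23\%), the error of $\Pi$ (17\%) and that of
$\Gamma_{\gamma\gamma}(\chi_{c0}(1p))=2.20\pm0.16$ keV \cite{PDG20}. For
gaussian errors, $y$ is rejected at 95\% confidence level when
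\begin{equation}
y-0.4\times10^{-4}>1.645\sqrt{(1.6\times10^{-4})^2+(0.3\,y)^2}
\end{equation}
that is, when $y>3.57\times10^{-4}$. Hence
\begin{equation}
\Gamma_{\gamma\gamma}<0.65\text{ keV},\qquad\kappa\rho<0.30,\qquad
\mathcal{B}_\omega>0.08 \label{ceiling}
\end{equation}
The last bound is numerically weaker than the $0.14$ of \cite{Ols15}, but it
holds whatever the structure of the state. From (\ref{main}) and Table
\ref{tab1} we obtain
\begin{equation}
f<\frac{0.29}{\kappa}\quad\text{(set I)},\qquad
f<\frac{0.37}{\kappa}\quad\text{(all four sets)} \label{fdirect}
\end{equation}

A Cornell state is therefore excluded for both values of $\kappa$. At leading
order so is every description covered by (\ref{main}) with a string fraction
above 37\%. As an example, take the exponential screening
$W=(1-e^{-\mu r})/\mu$, for which $W'=1-\mu W$. The $p$ wave Coulomb
hamiltonian is bounded below by $-z^2/16$, so the mean value of $W$ is at most
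$\varepsilon+z^2/16$ and
\begin{equation}
f\geq1-\mu\left(\varepsilon+z^2/16\right)
\end{equation}
For the potential of \cite{Li09} (set III, $\mu=0.147$) this gives
$f\geq0.46$, above the leading order limit.

It has been argued that the two photon peak may be due to $\chi_{c2}(3930)$
\cite{Zho15,Ji22}. If part or all of it is, the scalar has a smaller $\Pi$, and
the upper bounds on $\Gamma_{\gamma\gamma}$ and $f$ still hold. We do need the
$\omega J/\psi$ peak in $B$ decay to be the scalar. Arguments against a tensor
assignment for that peak are given in \cite{Ols19}.

\bigskip

A sharper estimate follows from adding up the decay modes. Let $a$ be the sum
of $p_i/p_\omega$ over $\omega J/\psi$, $D\overline{D}$, $D_s\overline{D}_s$
and $\eta_c\eta$. With the limit $p_{\eta_c\eta}<4.7\times10^{-5}$
\cite{PDG24,Bel15} and central values for the rest,
\begin{equation}
a\leq1+0.54+0.93+1.57=4.04
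\end{equation}
Annihilation into light hadrons involves the same wave function factor as
annihilation into photons \cite{Kwo88}. It nearly saturates the $10.8$ MeV
width of $\chi_{c0}(1p)$ \cite{PDG20}. Its branching fraction for $X$ is then
$\Gamma_{\gamma\gamma}/\Gamma_*$, with
$\Gamma_*=2.2\text{ keV}\times20/10.8\simeq4.1$ keV. Calling
$\mathcal{B}_r$ the fraction of all remaining modes,
\begin{equation}
\frac{a\Pi}{\Gamma_{\gamma\gamma}}+\frac{\Gamma_{\gamma\gamma}}{\Gamma_*}
+\mathcal{B}_r=1
\end{equation}
which has the two solutions
\begin{equation}
\Gamma_{\gamma\gamma}=\frac{\Gamma_*}{2}\left[1-\mathcal{B}_r\pm
\sqrt{(1-\mathcal{B}_r)^2-\frac{4a\Pi}{\Gamma_*}}\,\right]
\end{equation}

The upper solution describes a conventional state that decays mainly by
annihilation. It violates (\ref{ceiling}) whenever $\mathcal{B}_r<0.68$. The
lower solution increases with $a$ and $\mathcal{B}_r$. The remaining modes are
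mainly radiative and $\chi_{cJ}\pi\pi$ transitions, which we expect to be
small. If $\mathcal{B}_r\leq0.1$, which allows them $2$ MeV, then together with
(\ref{floor})
\begin{equation}
0.08\lesssim\frac{\Gamma_{\gamma\gamma}}{\text{keV}}\lesssim0.26,\qquad
0.21\lesssim\mathcal{B}_\omega\lesssim0.65,\qquad
f\lesssim\frac{0.15}{\kappa} \label{closure}
\end{equation}
Unlike (\ref{fdirect}), these are central value estimates, uncertain by about
30\% and conditional on $\mathcal{B}_r$.

They imply $\Gamma(X\to D\overline{D})\simeq2$--$7$ MeV. If this width scales
roughly with $\rho$, a full $2p$ state ($\rho=1.4$) would have $30$--$260$ MeV,
an ordinary OZI allowed value. This suggests, without proving it, that the
small $c\overline{c}$ content is enough to explain the weak $D\overline{D}$
signal, with no zero of the amplitude.

\bigskip

Mixing below $L$ relaxes the limits by the amount given in (\ref{mainmix}).
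Take set I with $L=1.2$ fm, and let the mixing start at $0.9$ fm with
$g\leq65$ MeV, the peak value for one channel in \cite{Bru20}. Then
$\eta\leq0.23$. For $\kappa=1$ and the least favorable wave functions of the
other components, (\ref{ceiling}) gives $f<0.49$ and (\ref{closure}) gives
$f\lesssim0.29$.

\section{Summary}\label{SVI}

We have derived an inequality, (\ref{main}), between the two photon width of
$X(3915)$ and the probability that it contains a $c\overline{c}$ pair joined by
an unbroken string. It holds for any screening of the confining force and any
channel coupling beyond a classically allowed distance. Equation
(\ref{mainmix}) extends it to mixing at shorter distances.

The $\omega J/\psi$ data and the inclusive $B$ decay rate give
$\Gamma_{\gamma\gamma}<0.65$ keV with no production hypothesis. At leading
order the string fraction is then below 37\% for four standard parameter sets,
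and below about 15\% if no important decay mode is missing. The tentative
rejection of one Cornell state in \cite{Gon16} thus becomes a quantitative
limit on a class of screened and coupled channel descriptions. The
$D\overline{D}$ decay bounds $\Gamma_{\gamma\gamma}$ from below and disfavors
the GSPM value.

The limits on $f$ rest on the nonrelativistic, spin independent framework of
Section \ref{SII}. For $\kappa=0.57$ they are $1.7$ times weaker. Like
\cite{Gon16}, they neglect a direct photon coupling to the other components. If
such a coupling alone gave a width $\Gamma_0$, then $\Gamma_{\gamma\gamma}$ in
(\ref{main}) should be replaced by
$(\sqrt{\Gamma_{\gamma\gamma}}+\sqrt{\Gamma_0})^2$. The bounds (\ref{floor})
and (\ref{ceiling}) on $\Gamma_{\gamma\gamma}$ and $\mathcal{B}_\omega$ are
free of these assumptions. We have not calculated the $\omega J/\psi$ amplitude
or identified the dominant component of the state.

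The analysis can be tested. Equations (\ref{data}) and (\ref{DD}) require a
scalar signal with
$\Gamma_{\gamma\gamma}\mathcal{B}(X\to D\overline{D})=29\pm16$ eV in two photon
fusion, and (\ref{closure}) corresponds to
$\mathcal{B}(B^+\to K^+X)\simeq(0.5\text{--}1.4)\times10^{-4}$.

\end{document}
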